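# A Short Proof of Near-Linear Complexity for Steady-state Simulation of High-dimensional Stochastic Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanchet, Chen, Glynn and Si showed that multilevel Monte Carlo estimates steady-state expectations of a $d$-dimensional reflected Brownian motion (RBM) with $\widetilde O(d)$ Gaussian random variables. We give a short, self-contained proof of their complexity bound. It rests on a deterministic comparison inequality and a scalar Lindley recursion, which control the discretization error and the initial transient together. It uses no derivative of the reflection map and no earlier convergence rate. We also correct the hyperparameters of the algorithm and clarify the range of accuracies for which the bound holds.

## 1. Introduction

The long-run performance of a large, heavily loaded network is often modeled by the stationary law of an RBM in the orthant. This law is rarely explicit, so it matters how the cost of simulating it grows with the number of stations $d$. The main theorem of Blanchet, Chen, Glynn and Si [4] states that, under uniformity conditions on the network, a two-parameter multilevel Monte Carlo (MLMC) estimator attains mean square error (MSE) $\varepsilon^2$ with an expected number of Gaussian random variables of order

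$$
\varepsilon^{-2}\,d\,\log(d)^3\,\big(\log\log d+\log(1/\varepsilon)\big)^3. \tag{1}
$$

The argument in [4] is the only proof we know. Besides a Lipschitz estimate for the reflection map, it has three ingredients:

a) the directional derivatives of Mandelbaum and Ramanan [12] and the monotonicity results of Kella and Ramasubramanian [11], which bound the sensitivity to the initial state by a product of random matrices;

b) the estimate of Blanchet and Chen [3] for this product, in terms of the number of times the process has visited all faces of the orthant;

c) the analysis of these visits by Banerjee and Budhiraja [2], which uses a dominating normally reflected process, a Lyapunov function and an excursion decomposition, together with moment bounds for the stationary law.

This paper makes two contributions.

I) We prove (1) without any of a)–c). Apart from the existence of the RBM and of its limit law, the only outside fact we use is the reflection principle.

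II) We repair two points in [4] (we refer throughout to the arXiv version).

- The variance estimate in [4] fails at level zero, and the number of replications prescribed there is too small (Appendix A). We use more replications and shorter paths, and the total cost stays within (1).
- The bias estimate in [4] requires $\log(1/\varepsilon)=O(\log d)$. For the same estimator we prove (1) in the wider range $\log(1/\varepsilon)=O(\log(d)^2)$. Some restriction is necessary, since for that estimator (1) is false uniformly in $\varepsilon$, however it is tuned (Appendix B). If the early part of each path is simulated on a coarser mesh, the same proof gives (1) for every $\varepsilon$.

The key idea is to cut time into deterministic blocks of length of order $\log d$. In each block, either every station empties and coupled paths approach each other by a fixed factor, or a scalar bound on the workload drops by a fixed amount, up to noise. The distance between the paths, multiplied by an exponential of that bound, therefore contracts on average in every block.

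Several of the ideas have a history. Rescaling the coordinates to make the routing matrix a contraction goes back to Harrison and Reiman [9]. That coupled paths contract once all faces have been visited is the insight of [3, 11]. The time scale $\log d$ and a Lyapunov function built on a weighted maximum norm appear in [2], and Banerjee and Brown [1] use weighted norms of $R^{-1}(\mathbf Y-\mathbf Y')$. Multiplying a distance by a Lyapunov weight is the device of Steinsaltz [15]; see also [8] and the contractive drift condition of Qu, Blanchet and Glynn [14]. What we add is a choice of norm and weight for which each step takes a few lines, uniformly in $d$. The estimator is that of [4], which builds on [5, 6, 7]. Decreasing step sizes are a familiar tool for invariant measures; see [13].

Section 2 describes the model. Section 3 gives the algorithm and the main result, Theorem 1, which is proved in Section 4. The appendices contain the two counterexamples and are not used in the proof.

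## 2. Model and Assumptions

### 2.1. Skorokhod Problem and RBM

Vector inequalities are componentwise. Let $Q$ be a substochastic $d\times d$ matrix with $Q^n\to0$. Put $R=I-Q^T$, so that $R^{-1}=\sum_{n\ge0}(Q^T)^n\ge0$.

**Skorokhod Problem.** Let $\mathbf X$ be a continuous path with $\mathbf X(0)=\mathbf 0$. A continuous pair $(\mathbf Y,\mathbf L)$ is *feasible* for the input $\mathbf X$ if

$$
\mathbf Y(t)=\mathbf Y(0)+\mathbf X(t)+R\mathbf L(t)\ge\mathbf 0,\qquad \mathbf L(0)=\mathbf 0,\qquad \mathbf L\text{ is non-decreasing}.
$$

It is a *solution* if, in addition, $\int Y_i\,dL_i=0$ for every $i$.

For each input and each $\mathbf Y(0)\ge\mathbf 0$ there is exactly one solution [9]. It is non-anticipating, and it can be restarted at any time from its current state.

The RBM is the solution for $\mathbf X(t)=\boldsymbol\mu t+C\mathbf B(t)$, where $\mathbf B$ is a standard $d$-dimensional Brownian motion and $\Sigma=CC^T$. We start it at the origin. When $R^{-1}\boldsymbol\mu<\mathbf 0$, it converges weakly to a limit $\mathbf Y(\infty)$ [10, 11]. The quantity to be estimated is $E[f(\mathbf Y(\infty))]$.

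### 2.2. Assumptions

The assumptions are those of [4]. Their constants do not depend on $d$.

**A1) Uniform contraction.** $\|\mathbf 1^TQ^n\|_\infty\le\kappa_0(1-\beta_0)^n$ for all $n\ge0$, where $0<\beta_0<1$.

**A2) Uniform stability.** $R^{-1}\boldsymbol\mu<-\delta_0\mathbf 1$, where $\delta_0>0$.

**A3) Uniform marginal variability.** $b_0^{-1}\le\Sigma_{ii}\le b_0$ for all $i$. (We use only the upper bound.)

**A4) Lipschitz functions.** $|f(\mathbf y)-f(\mathbf y')|\le\mathcal L\|\mathbf y-\mathbf y'\|_\infty$ on $\mathbb R^d_+$.

Set $b=\kappa_0/\beta_0>1$, $\rho=1-1/b$, $\delta=\delta_0/b$ and $\mathbf v=R^{-1}\mathbf 1$. By A1) and A2),

$$
\mathbf 1\le\mathbf v\le b\mathbf 1,\qquad Q^T\mathbf v=\mathbf v-\mathbf 1\le\rho\,\mathbf v,\qquad R^{-1}\boldsymbol\mu\le-\delta\mathbf v. \tag{2}
$$

We work with the norm $\|\mathbf y\|_*=\max_i|(R^{-1}\mathbf y)_i|/v_i$. Since $R^{-1}\ge0$ and $\mathbf v+Q^T\mathbf v\le2b\mathbf 1$,

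$$
\|\mathbf y\|_*\le\|\mathbf y\|_\infty\le2b\|\mathbf y\|_*. \tag{3}
$$

For a scalar random variable, $\|\cdot\|_2$ and $\|\cdot\|_4$ denote the $L^2$ and $L^4$ norms. Constants in $\lesssim$ and $O(\cdot)$ depend only on those in A1)–A4) and on the parameter $\gamma$ below.

## 3. Two-Parameter Multilevel Monte Carlo Algorithm

Fix $\gamma\in(0,1)$ and a positive integer $T$. We take $1/\gamma$ to be an integer, as the nested grids of [4] require.

A *level-$m$ path* starts at the origin and runs for $m$ periods of length $T$. It solves the Skorokhod problem whose input is the piecewise linear interpolation of $\mathbf X$ on one of two meshes:

- the *uniform mesh* of [4], with step $\gamma^m$ throughout;
- the *graded mesh*, with step $\gamma^j$ in the $j$-th period, $1\le j\le m$.

For $n\ge m$, let $\mathbf Y^m_n$ be the terminal value of the level-$m$ path run over $[(n-m)T,nT]$. Thus $\mathbf Y^0_n=\mathbf 0$, and $F_m=E[f(\mathbf Y^m_n)]$ does not depend on $n$.

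Given a number of levels $L$, draw $M$ independently of $\mathbf X$ with

$$
P(M=m)=p(m)=\frac{(1-\gamma)\gamma^m}{1-\gamma^L},\qquad 0\le m<L,
$$

and put

$$
Z=f(\mathbf 0)+\frac{f(\mathbf Y^{M+1}_{M+1})-f(\mathbf Y^{M}_{M+1})}{p(M)}. \tag{4}
$$

Summing over the levels gives $E[Z]=F_L$. With the uniform mesh, (4) is exactly the estimator of [4]. Write

$$
\Lambda=\log(d/\varepsilon),\qquad \ell=\log\log d+\log(1/\varepsilon).
$$

**Theorem 1.** *Assume A1)–A4), and let $d\ge3$ and $0<\varepsilon\le1$. Algorithm 1 estimates $E[f(\mathbf Y(\infty))]$ with MSE at most $\varepsilon^2$. The expected number of Gaussian random variables it uses is*

$$
O\big(\varepsilon^{-2}d\log(d)\,\Lambda^2\ell^2\big)\ \text{ with the uniform mesh},\qquad
O\big(\varepsilon^{-2}d\log(d)\,\Lambda^2\ell\big)\ \text{ with the graded mesh}.
$$

*In particular, the cost is*

$$
O\big(\varepsilon^{-2}d\log(d)^3(\log\log d+\log(1/\varepsilon))^3\big)
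$$

*with the uniform mesh whenever $\log(1/\varepsilon)=O(\log(d)^2)$, and with the graded mesh for all $\varepsilon$.*

> **Algorithm 1.**
>
> *Hyperparameters.* The constants $k_0,k_1,k_2$ are fixed in Section 4 and do not depend on $d$ or $\varepsilon$.
>
> - Path length: $T=\nu\tau$, where $\tau=\lceil k_0\log d\rceil$ and $\nu=\lceil 2b\log(1/\gamma)\rceil$.
> - Number of levels: $L=\lceil(\log\Lambda+2\log(1/\varepsilon)+k_1)/\log(1/\gamma)\rceil$.
> - Replications: $N=\lceil k_2\varepsilon^{-2}\Lambda^2\rceil$.
>
> *Procedure.* Repeat $N$ times, independently: draw $M$, sample $\mathbf B$ on the level-$(M+1)$ mesh of $[0,(M+1)T]$, and compute (4). Return the average $\bar Z$.

## 4. Proof of Theorem 1

The proof has three parts.

1. Section 4.1 bounds the Brownian fluctuations (Lemma 1) and compares reflected paths with nearby inputs (Lemma 2).
2. Section 4.2 shows that the network drains over a block of length $\tau$ (Lemma 3) and deduces a single bound for both sources of error (Lemma 4).
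3. Section 4.3 obtains the bias and the variance from Lemma 4 and counts the cost.

### 4.1. Discretization Error Bounds

**Lemma 1.** *Given $n$ time intervals $[t_j,t_j+h]$, let*

$$
G=\max_{j\le n}\ \sup_{0\le s\le h}\|C(\mathbf B(t_j+s)-\mathbf B(t_j))\|_\infty .
$$

*Then $G$ is stochastically dominated by $\sqrt{2b_0h(\log(2nd)+\mathcal E)}$, where $\mathcal E$ is exponential with mean one.*

*Proof of Lemma 1.* Each coordinate of $C\mathbf B$ is a Brownian motion with variance parameter at most $b_0$. The reflection principle and a union bound give $P(G>x)\le2nd\,e^{-x^2/(2b_0h)}$, which is the claim. ∎

Linear interpolation with step $h$ on a block of length $\tau$ changes $\mathbf X$ by at most $2G$, with $n=\tau/h$. Hence the maximal interpolation error $\eta$ on the block, measured in $\|\cdot\|_\infty$, satisfies

$$
\|\eta\|_4\lesssim\sqrt{h\log(2d\tau/h)}. \tag{5}
$$

The next lemma gives the Lipschitz property of the reflection map and its contraction property together.

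**Lemma 2.** *On $[0,t]$, let $(\mathbf Y,\mathbf L)$ be a solution for an input $\mathbf X$, and let $(\mathbf Y',\mathbf L')$ be feasible for an input $\mathbf X'$, where $\|\mathbf X-\mathbf X'\|_\infty\le\eta$ throughout. Put $\mathbf D=R^{-1}(\mathbf Y-\mathbf Y')$, and suppose that $\mathbf D(0)\le a\mathbf v$ with $a\ge0$. Then*

$$
\mathbf D(t)\le(a+2b\eta)\mathbf v .
$$

*If every coordinate of $\mathbf Y$ vanishes somewhere in $[0,t]$, then $\mathbf D(t)\le(\rho a+2b\eta)\mathbf v$.*

*Proof of Lemma 2.* We have

$$
\mathbf D=\mathbf D(0)+R^{-1}(\mathbf X-\mathbf X')+\mathbf L-\mathbf L',
$$

and the term $R^{-1}(\mathbf X-\mathbf X')$ lies between $-\eta\mathbf v$ and $\eta\mathbf v$. Let $a^*$ be the least non-negative number such that $\mathbf D\le a^*\mathbf v$ on $[0,t]$. Fix $i$ and $u\le t$.

If $Y_i$ has no zero in $[0,u]$, then $L_i(u)=0$, so $D_i(u)\le(a+\eta)v_i$.

Otherwise, let $s$ be its last zero in $[0,u]$. Then $(R\mathbf D(s))_i=-Y_i'(s)\le0$, so by (2),

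$$
D_i(s)\le(Q^T\mathbf D(s))_i\le\rho a^*v_i .
$$

On $[s,u]$ the function $L_i$ is constant and $L_i'$ is non-decreasing. Therefore

$$
D_i(u)\le(\rho a^*+2\eta)v_i. \tag{6}
$$

The two cases give $a^*\le\max\{a+\eta,\ \rho a^*+2\eta\}$. Since $1-\rho=1/b$, it follows that $a^*\le a+2b\eta$.

If every coordinate vanishes, then (6) holds at $u=t$ for all $i$, and $\rho(a+2b\eta)+2\eta=\rho a+2b\eta$. ∎

### 4.2. Non-stationary Error Bound

**Lemma 3.** *Let $(\mathbf Y,\mathbf L)$ be a solution on $[0,\tau]$ for an input $\mathbf X$. Suppose that $\|\mathbf Y(0)\|_*\le\delta\tau r$ and that $\|\mathbf X(s)-\boldsymbol\mu s\|_\infty\le\delta\tau\xi$ for all $s\le\tau$. Then*

$$
\|\mathbf Y(\tau)\|_*\le\delta\tau\big((r-1)^++2b\xi\big).
$$

*If $r+\xi<1$, then every coordinate of $\mathbf Y$ vanishes somewhere in $[0,\tau]$.*

*Proof of Lemma 3.* By (2), the pair

$$
\mathbf Y'(s)=\delta(\tau r-s)^+\mathbf 1,\qquad \mathbf L'(s)=-sR^{-1}\boldsymbol\mu-\delta\min(s,\tau r)\,\mathbf v
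$$

is feasible for the input $\boldsymbol\mu s$. Lemma 2 with $a=0$ gives the first claim, because $R^{-1}\mathbf Y(\tau)\ge\mathbf 0$. For the second claim,

$$
\mathbf L(\tau)\ge-R^{-1}\big(\mathbf Y(0)+\mathbf X(\tau)\big)\ge\delta\tau(1-r-\xi)\mathbf v>\mathbf 0,
$$

and $L_i$ increases only when $Y_i=0$. ∎

We now return to the Brownian input. The noise in the $k$-th block is measured by the i.i.d. variables

$$
\xi_k=\frac1{\delta\tau}\sup_{0\le s\le\tau}\|C(\mathbf B(k\tau+s)-\mathbf B(k\tau))\|_\infty,\qquad k\ge0 .
$$

Since $\tau\ge k_0\log d$ and $d\ge3$, Lemma 1 shows that $\xi_k$ is stochastically dominated by $\delta^{-1}\sqrt{2b_0(2+\mathcal E)/k_0}$. By dominated convergence we can fix $k_0$, independently of $d$, so large that

$$
\theta_k:=e^{3\xi_k-1/b}\quad\text{satisfies}\quad\|\theta_k\|_4\le q:=e^{-1/(2b)}. \tag{7}
$$

The choice of $\nu$ in Algorithm 1 gives $q^\nu\le\gamma$.

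**Lemma 4.** *Let $\mathbf Y$ be the RBM started at the origin. For either mesh and all $0\le m\le n$,*

$$
E\big[\|\mathbf Y(nT)-\mathbf Y^m_n\|_\infty^2\big]\lesssim\Delta_m:=\gamma^{2m}\log(d)^2+\gamma^m(\log d+m).
$$

*Proof of Lemma 4.* Let $\mathbf Y'$ be the level-$m$ path. It starts at time $k^*\tau$, where $k^*=(n-m)\nu$. For $k\ge k^*$, put $a_k=\|\mathbf Y(k\tau)-\mathbf Y'(k\tau)\|_*$, and let $\eta_k$ be the maximal interpolation error on $[k\tau,(k+1)\tau]$.

*Step 1: a Lindley recursion.* Define

$$
r_0=0,\qquad r_{k+1}=(r_k-1)^++2b\xi_k,\qquad I_k=1\{r_k+\xi_k<1\}.
$$

Block endpoints are mesh points, and interpolated values are convex combinations of exact ones. So in block $k$ both inputs satisfy the hypothesis of Lemma 3 with $\xi=\xi_k$.

By induction, each of the two paths has $\|\cdot\|_*$-norm at most $\delta\tau r_k$ at every time $k\tau$ at which it is defined. When $I_k=1$, both paths visit every face during block $k$. Applying Lemma 2 in both directions gives

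$$
a_{k+1}\le\rho^{I_k}a_k+2b\eta_k,\qquad a_{k^*}\le\delta\tau r_{k^*}. \tag{8}
$$

*Step 2: the weight.* Put $w_k=e^{r_k/b}\ge1$. We have

$$
r_{k+1}=\max(r_k,1)-1+2b\xi_k,\qquad \max(r_k,1)\le r_k+I_k+\xi_k .
$$

Since $\rho\le e^{-1/b}$ and $b>1$, these imply

$$
w_{k+1}\le\theta_k(w_k+3),\qquad \rho^{I_k}w_{k+1}\le\theta_kw_k. \tag{9}
$$

The variable $\theta_k$ is independent of $(a_k,w_k)$, which is determined by $\mathbf B$ on $[0,k\tau]$. By (7) and the first inequality in (9), $\|w_{k+1}\|_4\le q(\|w_k\|_4+3)$. Hence $\|w_k\|_4\le3/(1-q)$ for all $k$.

*Step 3: contraction.* Multiply (8) by $w_{k+1}$ and use the second inequality in (9):

$$
a_{k+1}w_{k+1}\le\theta_k\,a_kw_k+2b\,\eta_kw_{k+1}.
$$

Let $u_k=\|a_kw_k\|_2$. Independence, the Cauchy–Schwarz inequality and the bound $r_k\le bw_k$ give

$$
u_{k+1}\le q\,u_k+O(\|\eta_k\|_4),\qquad u_{k^*}\le\delta\tau b\,\|w_{k^*}\|_4^2\lesssim\log d .
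$$

In the $j$-th period of $\mathbf Y'$, the step of either mesh lies in $[\gamma^m,\gamma^j]$. By (5), $\|\eta_k\|_4\lesssim\gamma^{j/2}\sqrt{\log d+m}$ in that period. A period consists of $\nu$ blocks and $q^\nu\le\gamma$, so

$$
u_{n\nu}\lesssim\gamma^m\log d+\sqrt{\log d+m}\,\sum_{j=1}^m\gamma^{m-j}\gamma^{j/2}\lesssim\gamma^m\log d+\gamma^{m/2}\sqrt{\log d+m}.
$$

The lemma follows from (3) and $w_{n\nu}\ge1$. ∎

### 4.3. Complexity Analysis

*Proof of Theorem 1.* The MSE equals $(F_L-E[f(\mathbf Y(\infty))])^2+\operatorname{Var}(Z)/N$.

*Bias.* Lemma 4 with $m=0$ shows that $\mathbf Y(nT)$ is bounded in $L^2$. Hence $E[f(\mathbf Y(nT))]\to E[f(\mathbf Y(\infty))]$. Now take $m=L$ in Lemma 4, use A4), and let $n\to\infty$. Since $\gamma^L\le e^{-k_1}\varepsilon^2/\Lambda$ and $L\lesssim\Lambda+k_1$,

$$
\big(F_L-E[f(\mathbf Y(\infty))]\big)^2\lesssim\Delta_L\lesssim(1+k_1)e^{-k_1}\varepsilon^2,
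$$

with constants independent of $k_1$. Fix $k_1$ so that the left side is at most $\varepsilon^2/2$.

*Variance.* Compare both $\mathbf Y^{m+1}_{m+1}$ and $\mathbf Y^m_{m+1}$ with $\mathbf Y((m+1)T)$. By Lemma 4 and A4),

$$
V_m:=E\big[(f(\mathbf Y^{m+1}_{m+1})-f(\mathbf Y^m_{m+1}))^2\big]\lesssim\Delta_m .
$$

As $p(m)\ge(1-\gamma)\gamma^m$,

$$
\operatorname{Var}(Z)\le\sum_{m<L}\frac{V_m}{p(m)}\lesssim\log(d)^2+L\log d+L^2\lesssim\Lambda^2 .
$$

Fix $k_2$ so that $\operatorname{Var}(Z)/N\le\varepsilon^2/2$. The MSE is then at most $\varepsilon^2$.

*Cost.* Given $M=m$, one replication uses $d(m+1)T\gamma^{-(m+1)}$ Gaussian variables with the uniform mesh, and $dT\sum_{j=1}^{m+1}\gamma^{-j}\lesssim dT\gamma^{-m}$ with the graded mesh. Since $p(m)\le\gamma^m$, the expected totals are $O(NdTL^2)$ and $O(NdTL)$ respectively.

We have $N\lesssim\varepsilon^{-2}\Lambda^2$ and $T\lesssim\log d$. Also $L\lesssim\ell$, because $\log\Lambda\le\ell$ and $\ell\ge\log\log3>0$. This proves the first two bounds.

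Finally, $\Lambda\le\log d+\ell$. Thus $\Lambda^2\lesssim\ell^2\log(d)^2$ always, and $\Lambda^2\lesssim\ell\log(d)^2$ when $\ell=O(\log(d)^2)$. This gives (1) in both cases. ∎

## 5. Conclusion

Near-linear complexity follows from two pathwise facts about the Skorokhod problem, Lemmas 2 and 3, and from a Gaussian tail bound. Working in a maximum norm keeps the initial error at order $\log d$, so periods of length $O(\log d)$ suffice. For fixed $\varepsilon$, the resulting cost improves on (1) by a factor $\log\log d$ with the uniform mesh and $(\log\log d)^2$ with the graded mesh. We have not determined exactly how small $\varepsilon$ must be before the uniform mesh violates (1).

## Appendix A. Lower Bound on the Number of Replications

For fixed $\varepsilon$, the choices in [4] are $T\asymp\log(d)^2$ and $N=O(\log d\,\log\log d)$. They do not keep the MSE bounded.

**Lemma 5.** *Let $Q=0$, $\Sigma=I$, $\boldsymbol\mu=-\mathbf 1$ and $f(\mathbf y)=\max_iy_i$. Fix $\varepsilon$, and suppose that $T\ge\log d$ and $L\ge2$. For large $d$, an MSE of at most $\varepsilon^2$ requires $N\gtrsim\varepsilon^{-2}\log(d)^2$.*

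*Proof of Lemma 5.* The coordinates of $\mathbf Y(\infty)$ are independent exponentials with mean $1/2$. So the bound on the MSE forces $E[Z]\sim\frac12\log d$.

Put $t=\lceil\frac12\log d\rceil$. Since $\mathbf Y^1_1\ge\mathbf X(T)-\mathbf X(T-t)$,

$$
F_1\ge(1-o(1))\sqrt{2t\log d}-t=\big(\tfrac12-o(1)\big)\log d .
$$

Now $E[Z\mid M=0]=F_1/p(0)$ and $1-\gamma\le p(0)\le1/(1+\gamma)$. Therefore

$$
\operatorname{Var}(Z)\ge p(0)\big(F_1/p(0)-E[Z]\big)^2\gtrsim\log(d)^2,
$$

and $N\ge\varepsilon^{-2}\operatorname{Var}(Z)$. ∎

## Appendix B. Lower Bound for the Uniform Mesh at Very High Accuracy

**Lemma 6.** *Fix $\gamma$, and let $d=2n+2$ and $\varepsilon=\gamma^n$. There are models satisfying A1)–A4), with constants independent of $n$, for which the following holds when $n$ is large. With the uniform mesh, any positive integers $T,L,N$ that give MSE at most $\varepsilon^2$ have expected cost $\gtrsim\varepsilon^{-2}d\,n^4$.*

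For these parameters, (1) is only of order $\varepsilon^{-2}d\,n^3\log(n)^3$.

*Proof of Lemma 6.* For $n\le k\le2n$, put

$$
h_k=\gamma^k,\qquad s_k=\sqrt{h_k\log(1/h_k)},\qquad \lambda_k=2s_k/h_k .
$$

The network consists of independent pairs of stations indexed by $k$. Pair $k$ has reflection matrix $\begin{pmatrix}1&0\\-1&1\end{pmatrix}$ and input $\big(B_k(t)-\lambda_kt,\ -B_k(t)+\lambda_kt-t\big)$. Let $S_k$ be the sum of its two coordinates, and let

$$
f=\max_k\,(s_k/32-S_k)^+\in[0,1].
$$

For each pair, $R^{-1}\boldsymbol\mu=(-\lambda_k,-1)^T$. So A1)–A4) hold with $\kappa_0=\mathcal L=2$, $\beta_0=\delta_0=1/2$ and $b_0=1$; they permit singular $\Sigma$ and large negative $R^{-1}\boldsymbol\mu$. Applying the one-dimensional reflection formula twice gives

$$
S_k(t)=\sup_{0\le u\le u'\le t}\big[B_k(u')-B_k(u)-\lambda_k(u'-u)-(t-u')\big]. \tag{10}
$$

*The exact process.* Let $t\ge1$. The last $s_k/32$ units of time contain at least $h_k^{-1/2}$ disjoint windows of length $h_k/32$. Over each window, $B_k$ rises by at least $s_k/8$ with probability $h_k^{1/4+o(1)}$. By (10), one such rise gives $S_k(t)\ge s_k/32$. Hence

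$$
E[f(\mathbf Y(\infty))]\le(n+1)\exp(-\gamma^{-n/5})\le\varepsilon .
$$

*The level-$m$ path.* Let $1\le m\le k$ and $h=\gamma^m\ge h_k$. For the interpolated input, the supremum in (10) is attained at mesh points. Write $t-u'=ih$ and $u'-u=jh$. The Gaussian tail bound gives

$$
P(S_k>0)\le\sum_{i\ge0,\ j\ge1}\exp\big(-j\lambda_k^2h/2-i\lambda_kh\big)=O(h_k^2/s_k)\to0 .
$$

Thus $F_m\ge s_k/64$ whenever $m\le k$ and $n\le k\le2n$. For $m=0$ this is immediate.

*The cost.* The bound on the MSE forces $F_L\le2\varepsilon=o(s_{2n})$. Hence $L>2n$, and $F_m-F_L\ge s_m/128$ for $n\le m\le2n$. We have

$$
\gamma^{-m/2}(F_m-F_L)=\sum_{j=m}^{L-1}\gamma^{(j-m)/2}\,\gamma^{-j/2}(F_j-F_{j+1}),
$$

so Young's convolution inequality yields

$$
\sum_{j<L}\gamma^{-j}(F_j-F_{j+1})^2\ge(1-\sqrt\gamma)^2\sum_{m<L}\gamma^{-m}(F_m-F_L)^2\gtrsim n^2 .
$$

Since $p(j)\le\gamma^j$ and $0\le f\le1$, the variance of $E[Z\mid M]$ is at least the left side minus $1$. So $\operatorname{Var}(Z)\gtrsim n^2$ and $N\gtrsim\varepsilon^{-2}n^2$. Each replication has expected cost of order $dTL^2\ge dn^2$, which proves the lemma. ∎
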